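\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Outr}{\mathrm{Out}_{\mathrm r}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
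\newcommand{\sm}{\smallsetminus}

\title{Finite generation of automorphism groups of\\ generalized Baumslag--Solitar groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides, given a finite graph of infinite cyclic groups, whether the (outer) automorphism group of its fundamental group is finitely generated. We also prove that every finitely presented group $Q$ arises by killing Dehn twists: for some generalized Baumslag--Solitar group $G$, the Dehn twists generate a finitely generated normal subgroup of $\Out(G)$, and the quotient contains $Q$ with index two.
\end{abstract}

\section{Introduction}

The outer automorphism group of a one-ended torsion-free hyperbolic group is finitely generated, and the Dehn twists along cyclic splittings generate a subgroup of finite index \cite{RS94,Sel97,Lev05}. Much work has gone into finding out how far these two facts extend. For special groups, Fioravanti proved finite generation, with Dehn twists and ``pseudo-twists'' as virtual generators \cite{Fio26}.

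Ascari, Casals-Ruiz and Kazachkov \cite{ACK25a} treated one-ended graphs of groups with cyclic edge groups, whose vertex groups are finitely presented, torsion-free and have cyclic centralizers. They reduce the study of $\Out(G)$ to automorphisms of vertex groups, twists, and the groups $\Outr(G_i)$ for finitely many \emph{generalized Baumslag--Solitar groups} (GBS groups) $G_i$. A GBS group is the fundamental group of a finite graph of infinite cyclic groups, and $\Outr$ denotes the outer automorphisms that act on each vertex group as a conjugation. After this reduction, both questions above are questions about GBS groups.

For GBS groups, finite generation depends delicately on the graph.

\begin{thm}[\cite{CL83,Lev07}]
The group $\Out(\BS(2,4))$ is not finitely generated. If a GBS group $G$ contains no $\BS(1,n)$ with $n\ge2$, then $\Out(G)$ is of type $F_\infty$. Among GBS groups with $\Out(G)$ virtually nilpotent, finite generation of $\Out(G)$ is decidable.
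\end{thm}

Clay gave a geometric proof of the first statement, and computed $\Out(\BS(m,n))$ from its action on a deformation space \cite{Cla09}. Recently Andrew, Hughes and Valiunas characterized finite generation of $\Out(G)$ for commensurating HNN extensions of $\Z^n$, that is, for graphs with a single loop \cite{AHV26}. Our main result is that for general graphs there is no effective criterion, already for $n=1$.

\begin{introthm}\label{thm:A}
There is an algorithm which takes a finite presentation of a group $Q$ and produces a GBS group $G$ with the following properties.
\begin{enumerate}
\item If $Q$ is trivial, then $\Out(G)$ is finitely generated.
\item The subgroup $\Outr(G)$ has index two in $\Out(G)$ and maps onto the restricted direct product $\bigoplus_{\Z}Q$.
\end{enumerate}
Consequently, no algorithm decides whether a given GBS group has finitely generated $\Out(G)$, or equivalently finitely generated $\Aut(G)$.
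\end{introthm}

Our second result concerns generation by twists. Let $\Tw(G)\le\Out(G)$ be the subgroup generated by the Dehn twists of all splittings of $G$ over $\Z$. We obtain an analogue, for automorphism groups, of the Rips construction \cite{Rip82}.

\begin{introthm}\label{thm:B}
For every finitely presented group $Q$ one can construct a GBS group $G$ and an exact sequence
\[
1\to\Tw(G)\to\Outr(G)\to Q\to1
\]
in which $\Tw(G)$ is finitely generated and $\Outr(G)$ has index two in $\Out(G)$.
\end{introthm}

Thus the pieces left over by the reduction of \cite{ACK25a} can be as complicated as any finitely presented group, even when they are finitely generated.

\begin{introcor}\label{cor:C}
No algorithm decides whether the Dehn twists of a given GBS group $G$ generate a subgroup of finite index in $\Out(G)$. There is a GBS group for which no algorithm decides whether a given outer automorphism is a product of Dehn twists.
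\end{introcor}

We outline the construction. We amalgamate a GBS group, the \emph{core}, with a number of smaller ones, the \emph{satellites}. The satellites can be slid between certain \emph{sites} of the core, but each site must always retain enough of them. The conditions at two sites are chosen so that the allowed arrangements model a given simplicial complex $K$ with $\pi_1(K)=Q$. Carrying the satellites around a loop in $K$ gives an automorphism, and this leads to Theorem \ref{thm:B}. For Theorem \ref{thm:A}, two more sites let one satellite store an integer which can be changed only near the basepoint of $K$. This gives a copy of $Q$ for each integer. Most of the work goes into proving finite generation when $K$ is simply connected.

We rely on the theory of deformation spaces of Forester, Clay and Guirardel--Levitt. Following powers of vertex generators through a labelled graph, with the primes as coordinates, is the point of view of \cite{ACK25a,ACK25b}. Modelling a complex by pairs of disjoint sets is familiar from deleted joins in topological combinatorics \cite{Mat03}. The induction in Section \ref{sec:steinberg} imitates the commutator argument showing that $\mathrm{SL}_n(\Z[t])$ is finitely generated for $n\ge3$.

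Our methods leave the following open.

\begin{prob}
Is it decidable whether $\Out(G)$ is finitely presented, for $G$ a GBS group? Is finite generation decidable if the number of primes dividing the labels is bounded?
\end{prob}

\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:construction} constructs the groups. Section \ref{sec:bases} describes their automorphisms by moves of satellites. In Section \ref{sec:rho} we map $\Outr(G)$ to $\pi_1(K)$. Theorem \ref{thm:A} is proved in Section \ref{sec:fg}, and Theorem \ref{thm:B} in Section \ref{sec:twists}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the known results that we use. Actions on trees are minimal and without inversions. We write $\ad(g)$ for the map $h\mapsto ghg^{-1}$.

\subsection{Generalized Baumslag--Solitar groups}

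A GBS group is given by a finite connected graph with a non-zero integer label at each end of each edge. Our labels will be positive. We use the same letter for a vertex and for the generator of its group. An edge $e$ from $v$ to $v'$ with labels $\lambda,\lambda'$ gives the relation $v^{\lambda}e=e\,v'^{\lambda'}$ in the universal group of the graph of groups. By Britton's lemma, two powers of vertex generators are conjugate exactly when one is obtained from the other by a sequence of replacements
\begin{equation}\label{eq:replace}
v^{\lambda n}\longleftrightarrow v'^{\lambda'n}.
\end{equation}
More precisely, the edges in a reduced writing of a conjugating element perform such a sequence.

The Bass--Serre tree is called a \emph{GBS tree}. Our groups are not $\Z$, $\Z^2$ or the Klein bottle group, so all their GBS trees have the same elliptic subgroups \cite{For02}. Any two non-trivial elliptic elements $b,c$ satisfy a relation $b^m=c^n$ with $m,n\neq0$, and we put $[c:b]=m/n$. The \emph{modulus} $g\mapsto[gbg^{-1}:b]$ is a homomorphism $G\to\mathbb Q^*$. It does not depend on $b$, and it is trivial on elliptic elements \cite[Section 2]{Lev07}.

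\subsection{Deformation spaces}

A \emph{deformation space} consists of the $G$-trees with a given family of elliptic subgroups. A tree is \emph{reduced} if no proper collapse of it lies in the same deformation space. An end of an edge $e$ can \emph{slide} over an adjacent edge $e'$ from another orbit if $G_e\le G_{e'}$.

\begin{thm}[{\cite[Theorem 1.1]{CF09}}]\label{thm:CF}
Two reduced trees in a deformation space are related by a sequence of slides, inductions and $\mathcal A^{\pm1}$-moves, through reduced trees.
\end{thm}

Inductions and $\mathcal A^{\pm1}$-moves require an edge that is a loop in the quotient graph. Our graphs will have none.

\begin{thm}[{\cite[Theorem 6.1]{GL07}; see also \cite{Cla05}}]\label{thm:GL}
Fix an irreducible deformation space of a finitely generated group, containing a tree with cyclic edge stabilizers. The poset of its trees with cyclic edge stabilizers and without redundant vertices, ordered by collapse, is contractible.
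\end{thm}

\subsection{Dehn twists}\label{sec:prelim-twists}

Let $G=G_1*_CG_2$ with $C\cong\Z$, and let $g\in G_1$ centralize $C$. The \emph{Dehn twist} by $g$ is the identity on $G_1$ and $\ad(g)$ on $G_2$. For an HNN extension over $C$, it is the identity on the vertex group and multiplies the stable letter by $g$. If $g$ fixes an endpoint of an edge $e$ of a tree $T$ and centralizes $G_e$, then the twist by $g$ along $e$ preserves $T$.

For a GBS tree $T$, the twists of this last kind generate a finitely generated abelian group $\cT(T)\le\Out(G)$. It consists of the outer automorphisms that preserve $T$, act trivially on $T/G$, and induce the identity on each vertex group \cite[Section 3]{Lev07}.

The vertex groups of a GBS tree are elliptic in every splitting over $\Z$ \cite{For03}, \cite[Section 3.5]{GL17}. Hence $\Tw(G)\le\Outr(G)$. Moreover, every one-edge splitting over $\Z$ is a collapse of a GBS tree \cite[Proposition 2.2]{GL17}.

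\section{The GBS group of a simplicial complex}\label{sec:construction}

In this section we construct the groups of Theorems \ref{thm:A} and \ref{thm:B}. Fix a finite connected simplicial complex $K$ with vertex set $V$, $|V|\ge3$, having a vertex $v_0$ with only one neighbour $v_1$. Put $Q=\pi_1(K,v_1)$. Such a complex can be computed from any finite presentation of $Q$.

\subsection{Satellites and sites}

The set $I$ of \emph{satellites} consists of a \emph{triple} $(v,1),(v,2),(v,3)$ for each $v\in V$, a satellite $k$, and four \emph{helpers} $\ell_0,\ell_1,\ell_2,\ell_3$. Put $L=\{k,\ell_0,\ell_1,\ell_2,\ell_3\}$. For $W\subseteq I$, let $\maj(W)$ be the set of vertices with at least two members of their triple in $W$.

There are four \emph{sites}. Each site $d$ comes with a set $R_d\subseteq I$ and a family $\cU_d$ of subsets of $I$:
\begin{center}
\begin{tabular}{c|l|l}
$d$ & $R_d$ & $W\in\cU_d$ if and only if\\ \hline
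$\alpha$ & all the triples & $\maj(W)\neq\emptyset$\\
$\beta$ & all the triples & $V\sm\maj(W)$ is empty or a simplex of $K$\\
$\gamma$ & $L$ & $W\cap L\neq\emptyset$\\
$\eps$ & the helpers and the triple of $v_0$ & $W$ contains every helper, or $v_0\in\maj(W)$
\end{tabular}
\end{center}
Each $\cU_d$ is closed under taking supersets and does not contain $\emptyset$. Membership in it depends only on $W\cap R_d$.

\subsection{Positions}

Choose distinct primes $p_+,p_-$ and $p_t$ for $t\in I$. Let $P$ be the set of these primes, and $N$ the multiplicative monoid that they generate. The $N$-set $M$ of \emph{positions} consists of a fixed point $\infty$ and a \emph{zone} for each site.
\begin{itemize}
\item For $d\neq\gamma$, the zone consists of the pairs $(d,W)$ with $W\subseteq R_d$ and $W\notin\cU_d$. For $t\in R_d$, the prime $p_t$ sends $(d,W)$ to $(d,W\cup\{t\})$ if this lies in the zone, and to $\infty$ otherwise. The other primes act trivially.
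\item The zone of $\gamma$ is $\{\gamma_h:h\in\Z\}$. The prime $p_\pm$ sends $\gamma_h$ to $\gamma_{h\pm1}$. The primes $p_t$ with $t\in L$ send it to $\infty$. The other primes act trivially.
\end{itemize}
We write $d$ for $(d,\emptyset)$. In statements about all sites, each $\gamma_h$ counts as a position of the form $(\gamma,\emptyset)$. The positions $\infty,\alpha,\beta,\eps,\gamma_h$ are called \emph{standard}. Note that $p_+p_-$ acts trivially on $M$. Note also that if $qw$ lies in a zone, with $q\in M$ and $w\in N$, then $q$ lies in the same zone.

The $N$-set $M$ has generators $u_\infty,u_\alpha,u_\beta,u_\gamma,u_\eps$, representing $\infty,\alpha,\beta,\gamma_0,\eps$, and defining relations
\begin{gather*}
u_\infty p=u_\infty\ \ (p\in P),\qquad u_dp_\pm=u_d\ \ (d\ne\gamma),\qquad u_\gamma p_+p_-=u_\gamma,\\
u_dp_t^2=u_dp_t\ \ (t\in R_d),\qquad u_dp_t=u_d\ \ (t\notin R_d),\qquad u_d\textstyle\prod_{t\in W}p_t=u_\infty\ \ (W\subseteq R_d,\ W\in\cU_d).
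\end{gather*}
For $t\in I$, let $M_t$ be the $N$-set with one generator $r_t$ and the relation
\[
r_tp_-=r_tp_-p_t .
\]
If $t$ is a helper, we add the relations $r_tp=r_tp^2$ for all $p\in P$.

\subsection{Blocks and bridges}

We turn each of these presentations into a connected labelled graph, called a \emph{block}. It has a vertex for each generator. For each relation $ua=u'a'$, with $a,a'\in N$, we add a vertex $m$ and two edges $f,f'$, and we choose two new \emph{auxiliary} primes $z_f,z_{f'}$. The edge $f$ has label $z_fa$ at $u$ and $z_f$ at $m$. The edge $f'$ has label $z_{f'}a'$ at $u'$ and $z_{f'}$ at $m$.

Let $H_0$ be the group of the block of $M$, called the \emph{core}. Let $H_t$ be the group of the block of $M_t$. We call these groups blocks as well. Let $z$ be the product of all the auxiliary primes of all the blocks, and put $c_t=r_t^z$.

\begin{defn}
The labelled graph of $G_K$ is obtained by joining each $r_t$ to the core by an edge with both labels $z$, called a \emph{bridge}. The triple of $v_0$ is attached at $u_\eps$, the triple of $v_1$ at $u_\alpha$, and the other triples at $u_\beta$; these sites are their \emph{homes}. The satellites $k,\ell_0$ are attached at $u_\gamma$, and $\ell_1,\ell_2,\ell_3$ at $u_\infty$.

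The group $G_K'$ is defined in the same way, but without the sites $\gamma,\eps$ and the satellites $k,\ell_0$, and with the triple of $v_0$ attached at $u_\beta$.
\end{defn}

Unless stated otherwise, $G$ denotes either of these groups, and $T_0$ is its GBS tree. A \emph{$z$-element} is a conjugate of $v^{zw}$, where $v$ is a vertex and $w\in N$.

\begin{lem}\label{lem:z}
\begin{enumerate}
\item If $v^n$ is a $z$-element, then $n\in zN$. A power $b^n$ of a $z$-element $b$ is a $z$-element if and only if $n\in N$.
\item The map $uw\mapsto u^{zw}$, for generators $u$, identifies $M$ with the set of $H_0$-conjugacy classes of $z$-elements of $H_0$. The same holds for $M_t$ and $H_t$.
\item The centralizer of $c_t$ in $H_t$ is $\langle r_t\rangle$, and $c_t$ is not a proper power of a $z$-element of $H_t$.
\item If $t$ is not a helper, the moduli of the elements of $H_t$ are powers of $p_t$.
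\end{enumerate}
\end{lem}
\begin{proof}
The replacements \eqref{eq:replace} preserve the sign of the exponent and the multiplicities of the primes outside $P$. This gives (1). Inside a block, the only replacements that apply to $z$-elements are $u^{zaw}\leftrightarrow m^{zw}\leftrightarrow u'^{za'w}$, which gives (2). No edge of the block of $t$ has a label at $r_t$ dividing $z$, which gives (3). In (4), the block has a single cycle, and its modulus is $p_t^{\pm1}$.
\end{proof}

By (2), each $z$-element of $H_0$ has a position in $M$. For every $q\in M$ we fix a $z$-element $c(q)\in H_0$ with position $q$. We take $c(q)=u^z$ when $q$ is represented by the generator $u$.

\section{Bases and moves}\label{sec:bases}

In this section we describe the automorphisms of $G$ in terms of moves of one satellite at a time.

\subsection{Bases}

\begin{defn}
A \emph{basis} is a family $x=(\iota_t)_{t\in I}$ of embeddings $\iota_t:H_t\to G$ such that:
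\begin{itemize}
\item each $\iota_t$ is the restriction of an inner automorphism;
\item $\iota_t(c_t)=c(q_t)$ for some $q_t=q_t(x)\in M$, called the \emph{position} of $t$;
\item $G$ is the amalgam of $H_0$ with the groups $\iota_t(H_t)$ along the groups $\langle c(q_t)\rangle$.
\end{itemize}
We write $T_x$ for the tree of this amalgam. The basis is \emph{standard} if all the $q_t$ are standard.
\end{defn}

We say that $t$ is \emph{over} $d$ if $q_t$ lies in the zone of $d$, and \emph{at} $q$ if $q_t=q$. For $F\subseteq I$, let $G_F(x)$ be the subgroup generated by $H_0$ and the $\iota_t(H_t)$ with $t\in F$. The inclusions form a standard basis $x_0$.

Let $\cA\le\Aut(G)$ consist of the automorphisms that are the identity on $H_0$ and a conjugation on each $H_t$. It acts freely on the set of bases, by composition. Two bases lie in the same orbit exactly when they have the same positions.

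A \emph{move} of $t$ replaces $\iota_t$ by $\ad(g)\circ\iota_t\circ\ad(r_t^n)$, where $n\in\Z$ and $g\in G_{I\sm t}(x)$ conjugates $c(q_t)$ to some $c(q_t')$. The result is a basis. Inverses and compositions of moves of $t$ are moves of $t$.

If $q_t'=q_t$, the new basis is $\varphi x$ for a unique $\varphi\in\cA$, which we call the \emph{twist of $t$ by $(g,n)$ at $x$}. These twists form a group $D_t(x)$, and they are products of Dehn twists. We put
\[
D^F(x)=\langle D_t(x):t\notin F\rangle,\qquad D(x)=D^\emptyset(x).
\]

\subsection{Covering the sites}

Fix a basis $x$, a set $F\subseteq I$ and a site $d$. Let $S_d(F)$ be the smallest set $S$ that contains every $t\in F\cap R_d$ with $q_t=(d,W)$ and $W\subseteq S$. We say that $F$ \emph{covers} $d$ if $S_d(F)\in\cU_d$, and that $F$ \emph{covers} if it covers every site. For a standard basis, $F$ covers $d$ exactly when its members over $d$ form a set in $\cU_d$.

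\begin{lem}\label{lem:cover}
\begin{enumerate}
\item If $F$ covers $d$, then $c(q)$ is conjugate to $c(\infty)$ in $G_F(x)$ for all $q$ in the zone of $d$.
\item Suppose that $F$ does not cover $d$, and let $q=(d,W)$ with $W\subseteq S_d(F)$. Then $c(q')$ is conjugate to $c(q)$ in $G_F(x)$ exactly when $q'=(d,W')$ with $W'\subseteq S_d(F)$; for $d=\gamma$, exactly when $q'=q$.

Every $g\in G_F(x)$ that conjugates $c(q)$ into $H_0$ is a product of elements of $H_0$ and of groups $\iota_t(H_t)$ with $t\in F$, $q_t=(d,W'')$ and $W''\subseteq S_d(F)$. The successive conjugates of $c(q)$ by these factors lie in $H_0$.
\item The set $I$ covers. If $I\sm s$ does not cover $d$, then $q_s=(d,W)$ with $W\subseteq S_d(I\sm s)$.
\item If a move takes $s$ from one standard position to a different one, then $I\sm s$ covers.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $g\in G_F(x)$ conjugates a $z$-element $b\in H_0$ into $H_0$. Then $b$ fixes the segment of $T_x$ from the vertex of $H_0$ to its translate by $g^{-1}$. So $g$ is a product of elements of $H_0$ and of groups $\iota_t(H_t)$, all the successive conjugates of $b$ lie in $H_0$, and each factor from $\iota_t(H_t)$ conjugates a power of $c(q_t)$ to another one.

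By Lemma \ref{lem:z}, conjugacy in $G_F(x)$ therefore induces on $M$ the equivalence relation generated by $q_tw\sim q_tw'$, for $t\in F$ and $r_tw=r_tw'$ in $M_t$. Since $p_+p_-$ acts trivially on $M$, the first relation of $M_t$ gives exactly
\[
q\sim qp_t\qquad\text{for all }q\in q_tN .
\]
The other relations of a helper add nothing. Indeed, $qp=qp^2$ holds in $M$ outside the zone of $\gamma$, and a helper over $\gamma$ already makes that zone equivalent to $\infty$.

Taking the members of $S_d(F)$ in the order in which they enter this set, we see that every $(d,W)$ is equivalent to $(d,W)\prod_{t\in S_d(F)}p_t$. If $F$ covers $d$, this is $\infty$, which proves (1). Otherwise the set of positions described in (2) is closed under the generating relations, and it meets $q_tN$ only for the satellites $t$ listed there. This proves (2).

The set $I$ covers at $x_0$, so all the $c(q)$ are conjugate in $G$. By (2), $I$ covers at every basis. The rest of (3) holds because $S_d(I)\neq S_d(I\sm s)$. Finally, (4) follows from (2) and (3), since the class described in (2) contains only one standard position.
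\end{proof}

In particular, if $F$ covers, then a satellite outside $F$ can be moved to any position by an element of $G_F(x)$.

\subsection{Generation by moves}

\begin{prop}\label{prop:reduction}
Every reduced GBS tree of $G$ is obtained from $T_0$ by sliding bridges. The subgroup $\Outr(G)$ has index two in $\Out(G)$, and it is the product of the image of $\cA$ with $\cT(T_0)$.
\end{prop}
\begin{proof}
Consider the labelled graphs obtained from the blocks by adding bridges with labels in $zN$, so that contracting the blocks gives a tree. They have no loops. A label of a block edge involves one auxiliary prime, and every other label at the same vertex involves some different auxiliary prime. So only bridges can slide, and a slide gives another graph of the same kind. The first statement follows from Theorem \ref{thm:CF}.

Let $\varphi\in\Aut(G)$. The labelled graph of $\varphi T_0$ is of the above kind and is isomorphic to that of $T_0$. An isomorphism fixes each block edge, because of the auxiliary primes. It reverses none of them, since each has two different labels or joins two vertices that meet different numbers of block edges. Hence the bridges of $\varphi T_0$ are attached in the same way as those of $T_0$.

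Lift these bridges to edges starting at the vertices fixed by the generators $u_d,u_\infty$. The blocks at their other ends give a basis with the positions of $x_0$. It equals $\psi x_0$ for some $\psi\in\cA$, and $\psi T_0=\varphi T_0$.

The same argument shows that the stabilizer of $T_0$ acts trivially on $T_0/G$. Its elements act on all the vertex groups by one common sign. So it is generated by $\cT(T_0)$ and by the automorphism inverting every vertex generator. The latter is not in $\Outr(G)$, because \eqref{eq:replace} preserves signs.
\end{proof}

Let $\fD$ be the poset of Theorem \ref{thm:GL} for the deformation space of $T_{x_0}$. It contains every $T_x$, and $\Outr(G)$ acts on it. For $T\in\fD$, the graph $T/G$ is a tree, because $G$ is generated by elliptic subgroups. Each block fixes a unique vertex of $T$ and is its full stabilizer. The vertices not fixed by a conjugate of a block have cyclic stabilizers. We root $T/G$ at the core.

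Let $T\in\fD$ have only the blocks as vertex groups. Call a family $(\iota_t)$ of restrictions of inner automorphisms \emph{adapted} to $T$ if:
\begin{itemize}
\item $H_0$ and the $\iota_t(H_t)$ are the vertex stabilizers of a lift of $T/G$;
\item the edge from $t$ to its parent has stabilizer $\langle\iota_t(c_t)\rangle$;
\item if this parent is a satellite $s$, then $\iota_t(c_t)$ is a power of $\iota_s(c_s)$.
\end{itemize}
Then every $\iota_t(c_t)$ lies in $H_0$. So an adapted family becomes a basis after each $\iota_t$ is conjugated by an element of $H_0$. We suppress this normalization, which is unique up to moves.

\begin{prop}\label{prop:moves}
Every reduced $T\in\fD$ has an adapted family. Any two bases are joined by a sequence of moves. Any two standard bases are joined by a sequence of moves through standard bases.
\end{prop}
\begin{proof}
By Theorem \ref{thm:CF}, reduced trees of $\fD$ are obtained from $T_{x_0}$ by slides, so their vertex groups are the blocks. We claim that the edge from $t$ to its parent is always stabilized by the group generated by an $H_t$-conjugate of $c_t$.

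Given this property, an adapted family can be built outwards from the core, since every $z$-element of $H_s$ is conjugate in $H_s$ to a power of $c_s$. We may also include in the lift two given adjacent edges from different orbits, up to translation, provided the stabilizer of the outer one lies in that of the inner one. There are three kinds of slides.
\begin{itemize}
\item The inner end of the edge of $t$ slides over the edge of its parent. The property persists, and a family containing these two edges is adapted to both trees.
\item It slides over the edge of a sibling. The property persists, and this is the inverse of the previous case.
\item The outer end of the edge of $t$ slides over the edge of a child $s$. By Lemma \ref{lem:z}(3) the two edges have the same stabilizer. The slide exchanges parent and child, the property persists, and again one family is adapted to both trees.
\end{itemize}
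This proves the claim by induction.

Now take two families adapted to the same tree. Working outwards from the core, we pass from one to the other by two kinds of steps. The first precomposes $\iota_t$ with an inner automorphism of $H_t$ fixing $c_t$; this is a move by Lemma \ref{lem:z}(3). The second conjugates the whole branch starting at $t$ by an element $g$ of the parent block, where $g\iota_t(c_t)g^{-1}\in H_0$. For each $s$ in the branch, $\iota_s(c_s)$ is a power of $\iota_t(c_t)$. So this step can be carried out by moving the members of the branch one at a time. Since every basis $x$ is adapted to $T_x$, any two bases are joined by moves.

Finally, take a path of moves between standard bases, and fix $t$. At each basis of the path with $q_t=(d,W)$ and $W\neq\emptyset$, move $t$ to $d$. This is possible by Lemma \ref{lem:cover}(1)--(3), and it is unique up to a further move of $t$. Consecutive bases that differed by a move of $t$ still do.

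Suppose that they differed by a move of $s\neq t$, with $q_t=(d,W)$ as above, and put $S=S_d(I\sm\{s,t\})$. If $S\in\cU_d$ or $W\subseteq S$, then $t$ can be moved to $d$ by an element of $G_{I\sm\{s,t\}}$. Otherwise $S_d(I\sm s)=S\notin\cU_d$, and by Lemma \ref{lem:cover}(2),(3) the move of $s$ uses an element of $G_{I\sm\{s,t\}}$. In both cases the two moves commute. So we obtain a new path on which $t$ always has a standard position and no other satellite takes a new position. Repeat this for each $t$.
\end{proof}

\subsection{Comparing groups of twists}

\begin{lem}\label{lem:compare}
Let $x'$ be obtained from $x$ by a move of $s$, and let $t\neq s$.
\begin{enumerate}
\item We have $D_s(x')=D_s(x)$.
\item If $I\sm\{s,t\}$ covers, then $\langle D_s(x),D_t(x)\rangle=\langle D_s(x),D_t(x')\rangle$.
\item If $g\in G_{I\sm\{s,t\}}(x)$ centralizes $c(q_t)$, then the twists of $t$ by $(g,n)$ at $x$ and at $x'$ lie in the same left coset of $D_s(x)$.
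\item Suppose that $x$ is standard, that $I\sm s$ covers, and that $t$ is over a site $d$ while $s$ is not. Then $D_t(x)\le\langle D_s(x),D_t(x')\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both groups consist of the $\varphi\in\cA$ that fix $G_{I\sm s}(x)=G_{I\sm s}(x')$ pointwise and change $\iota_s$ by a move.

(2) Move $s$ to its position in $x'$ by an element of $G_{I\sm\{s,t\}}(x)$, obtaining $x''$. This changes neither $G_{I\sm t}$ nor $\iota_t$, so $D_t(x'')=D_t(x)$. We have $x'=\psi x''$ with $\psi\in D_s(x)$, and therefore $D_t(x')=\psi D_t(x)\psi^{-1}$.

(3) Call the two twists $\varphi$ and $\varphi'$. They agree on $G_{I\sm s}(x)$ and preserve it. Write $\iota_s=\ad(u)\circ\iota_s'\circ\ad(r_s^m)$ with $u\in G_{I\sm s}(x)$. Since $\varphi\iota_s=\iota_s$ and $\varphi'\iota_s'=\iota_s'$, we get $\varphi'^{-1}\varphi\,\iota_s=\ad(\varphi'^{-1}(u)u^{-1})\circ\iota_s$. Hence $\varphi'^{-1}\varphi\in D_s(x)$.

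(4) If $I\sm\{s,t\}$ covers, use (2). If not, it fails to cover $d$, and so does $I\sm t$. By Lemma \ref{lem:cover}(2), the centralizer of $c(q_t)$ in $G_{I\sm t}(x)$ lies in $G_{I\sm\{s,t\}}(x)$. Now use (3).
\end{proof}

Let $x$ be a standard basis at which $F$ covers. We write $\cX(x,F)$ for the set of bases reached from $x$, through standard bases, by moves of satellites outside $F$.

\begin{lem}\label{lem:frame}
\begin{enumerate}
\item The group $D^F(y)$ is the same for all $y\in\cX(x,F)$. If $t\in F$ and $F\sm t$ covers, the same is true of $\langle D^F(y),D_t(y)\rangle$.
\item The satellites outside $F$ take all possible standard positions on $\cX(x,F)$. The bases in $\cX(x,F)$ with given positions form one orbit of $D^F(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from Lemma \ref{lem:compare}(1),(2). For (2), choose for each $t\notin F$ and each standard $q$ an element of $G_F(x)$ conjugating $c(q_t)$ to $c(q)$, taking the identity if $q=q_t$. These elements move the satellites independently of one another. They give one basis in $\cX(x,F)$ for each tuple of positions. A move of $t$ applied to one of these bases gives another one of them, up to a twist of $t$. By (1), this twist lies in $D^F(x)$. So the union of their $D^F(x)$-orbits is closed under moves.
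\end{proof}

\section{Homomorphisms to the fundamental group of the complex}\label{sec:rho}

In this section we map $\fD$ to $K$, and deduce that $\Outr(G)$ maps onto $Q$.

\subsection{Invariants of trees}

Let $T\in\fD$ and $t\in I$. Lift the segment of $T/G$ from the core to $t$, starting at the vertex fixed by $H_0$. Let $C_t(T)\le H_0$ be the stabilizer of the first edge. It is well defined up to conjugacy in $H_0$.

Suppose that $T$ collapses to $T'\in\fD$. The stabilizer of the first uncollapsed edge of the lifted segment lies in $H_0$, so it fixes the first edge too. Hence $C_t(T')\le C_t(T)$. If $T'$ is reduced, then $C_t(T')$ contains the element $\iota_t(c_t)$ of an adapted family. So the cyclic group $C_t(T)$ always contains a $z$-element. By Lemma \ref{lem:z}(1), its $z$-elements are the powers $b^w$, $w\in N$, of a single one $b$.

Let $W_d(T)$ be the set of those $t$ for which this element $b$ has its position in the zone of $d$. These sets are pairwise disjoint, and they can only shrink under collapse. Moreover $W_d(T)$ contains all the satellites over $d$ in some basis, so $W_d(T)\in\cU_d$ by Lemma \ref{lem:cover}(3). Therefore
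\[
\sigma(T)=\maj\,W_\alpha(T)
\]
is non-empty and is disjoint from $\maj\,W_\beta(T)$. By the definition of $\cU_\beta$, it is a simplex of $K$. We write $\sigma(x)$ for $\sigma(T_x)$.

For $G=G_K$ we need one more invariant. Let $\nu:\mathbb Q^*\to\Z$ be the multiplicity of $p_+$ minus that of $p_-$. Suppose that $W_\gamma(T)$ contains no helper, so that it contains $k$. Choose a $z$-element $b\in C_k(T)$ with position $\gamma_j$. Let $gH_kg^{-1}$ be the stabilizer of the last vertex of the lifted segment, and put
\[
h(T)=j+\nu\bigl([gc_kg^{-1}:b]\bigr).
\]

\begin{lem}\label{lem:register}
The integer $h(T)$ is well defined. If $T$ collapses to $T'$ and $h(T)$ is defined, then $h(T')=h(T)$. If $h(T)$ is not defined, then $\sigma(T)=\{v_1\}$.
\end{lem}
\begin{proof}
Replacing $b$ by $b^w$ adds $\nu(w)$ to $j$ and divides the ratio by $w$. Conjugating $b$ and the lift by an element of $H_0$ changes nothing. Any other change of the lift, or of $g$, multiplies $g$ by elements of the stabilizers of the later vertices on the segment.

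Such a stabilizer is either cyclic or conjugate to some $H_t$ with $t\in W_\gamma(T)$. A cyclic one contains an edge group of $T_0$, so it has trivial modulus. In the other case $t$ is not a helper, so $\nu$ vanishes on the moduli of $H_t$ by Lemma \ref{lem:z}(4). Thus $h(T)$ is well defined. Under a collapse, we may use the same $b$ and $g$ for both trees.

If $W_\gamma(T)$ contains a helper, then $v_0\in\maj\,W_\eps(T)$. So the simplex $V\sm\maj\,W_\beta(T)$ contains both $v_0$ and $\sigma(T)$, and $v_0\notin\sigma(T)$. This forces $\sigma(T)=\{v_1\}$.
\end{proof}

\subsection{The homomorphisms}

For $G=G'_K$, put $f(T)=\sigma(T)$. For $G=G_K$ and $h\in\Z$, put $f_h(T)=\sigma(T)$ if $h(T)=h$, and $f_h(T)=\{v_1\}$ in all other cases. By Lemma \ref{lem:register}, these are order-preserving maps from $\fD$ to the poset of simplices of $K$.

They are invariant under $\Outr(G)$. Indeed, the elements of $\cA$ and of $\cT(T_0)$ preserve the conjugacy class of each block, and the conjugacy classes of vertex generators within it.

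Since $\fD$ is simply connected, we get homomorphisms
\[
\rho:\Outr(G_K')\to Q,\qquad\rho_h:\Outr(G_K)\to Q .
\]
They send $\varphi$ to the class of the image under $f$, or $f_h$, of any path from $T_{x_0}$ to $\varphi T_{x_0}$.

For a simplex $\sigma$ of $K$, we say that the triples are \emph{in position $b_\sigma$} if those of the vertices of $\sigma$ are at $\alpha$ and all the others are at $\beta$. We write $b_v$ for $b_{\{v\}}$. If $\{v,w\}$ is an edge, we can pass from $b_v$ to $b_w$ by moving the triple of $w$ to $\alpha$, and then the triple of $v$ to $\beta$. For $G_K$ this requires that $L$ covers $\gamma$ and $\eps$. We call this \emph{following the edge}.

\begin{prop}\label{prop:rho}
The map $\rho$ is onto: if following an edge loop $\lambda$ at $v_1$ takes $x_0$ to $\psi x_0$, then $\rho(\psi)=[\lambda]$. The maps $\rho_h$ together define a surjection $\Outr(G_K)\to\bigoplus_{h\in\Z}Q$.
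\end{prop}
\begin{proof}
Let $x'$ be obtained from $x$ by a move of $s$ using $g$. In the tree of the amalgam $G_{I\sm s}(x)$, the element $c(q_s)$ fixes the segment from the vertex $o$ of $H_0$ to $g^{-1}o$. Dragging the end of the edge of $s$ along this segment gives a path in $\fD$ from $T_x$ to $T_{x'}$. Along it the groups $C_t(T)$ with $t\neq s$ do not change. If $s$ lies in a triple and no helper is over $\gamma$, then $h(T)$ does not change either.

So while we follow an edge $\{v,w\}$, the simplex $\sigma(T)$ first contains $v$ and then contains $w$. The image path is therefore homotopic to that edge. This proves the statement about $\rho$.

Now let $G=G_K$. A path in $\fD$ contains finitely many trees, so each $\varphi$ satisfies $\rho_h(\varphi)=1$ for all but finitely many $h$. Fix $h$. Starting from $x_0$, move $k$ to $\gamma_h$, then the helpers to $\eps$, and then the triple of $v_0$ to $\beta$. Call the result $y$. All the maps $f_{h'}$ are constant along these moves, with value $\{v_1\}$, except possibly during the last three, where their values contain $v_1$.

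Following a loop $\lambda$ takes $y$ to $\psi y$ for some $\psi\in\cA$, and $h(T)=h$ along the way. Hence $\rho_h(\psi)=[\lambda]$, and $\rho_{h'}(\psi)=1$ for $h'\ne h$.
\end{proof}

\section{Finite generation}\label{sec:fg}

Put $D=D(x_0)$. In this section we show that $D$ is finitely generated, and that $\cA=D$ when $K$ is simply connected.

\subsection{The twists at the initial basis}\label{sec:steinberg}

\begin{prop}\label{prop:D-fg}
The group $D$ is finitely generated.
\end{prop}
\begin{proof}
We omit $x_0$ from the notation, and call $\ell_1,\ell_2,\ell_3$ the \emph{spare} helpers. For $t\in I$, let $F_t$ consist of the satellites other than $t$ and the spare helpers. Then $F_t$ covers.

Put $c=c(\infty)$, and let $Z_t$ be the centralizer of $c$ in $G_{I\sm t}$. Choose $a_t\in G_{F_t}$ conjugating $c(q_t)$ to $c$, with $a_t=1$ if $t$ is spare. For $g\in Z_t$, let $\theta_t(g)$ be the twist of $t$ by $(a_t^{-1}ga_t,0)$. The map $\theta_t$ is an anti-homomorphism. The group $D_t$ is generated by its image and by the twist by $(1,1)$.

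For $p\in P$, choose $\tau_p\in H_0$ with $\tau_pc\tau_p^{-1}=c^p$. For a word $\omega=p_1\cdots p_n$ in the alphabet $P$, put
\[
\tau_\omega=\tau_{p_1}\cdots\tau_{p_n},\qquad g[\omega]=\tau_\omega^{-1}g\tau_\omega .
\]
If $g$ centralizes $c$, then so does $g[\omega]$. The elements $\kappa_{p,p'}=(\tau_p\tau_{p'})^{-1}\tau_{p'}\tau_p$ centralize $c$, and
\begin{equation}\label{eq:reorder}
\tau_{\omega_1pp'\omega_2}^{-1}\,\tau_{\omega_1p'p\,\omega_2}=\kappa_{p,p'}[\omega_2].
\end{equation}

\emph{Step 1: generators for $Z_t$.} We work in the universal group of the labelled graph of $G_{I\sm t}$. For each vertex $v$, choose an element $n_v$ along a path from $u_\infty$ to $v$ with $n_vv^zn_v^{-1}=c$, taking $n_{u_\infty}=1$. Since $F_t$ covers, we may assume that $n_v$ enters no spare block, except the one containing $v$ if there is one. If the word $\omega$ has product $w$, then $\tau_\omega^{-1}n_v$ conjugates $v^{zw}$ to $c$.

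Take a reduced writing of an element of $Z_t$. It carries $c$ through a sequence of elements $v^{zw}$, by replacements \eqref{eq:replace}. Between its letters, insert the corresponding elements $\tau_\omega^{-1}n_v$ and their inverses. This writes it as a product of three kinds of elements:
\begin{itemize}
\item powers of $(n_vvn_v^{-1})[\omega]$;
\item elements $g_e[\omega]$, where $e$ is an edge from $v$ to $v'$ performing the replacements $v^{zaw}\leftrightarrow v'^{za'w}$, and $g_e=\tau_{\omega_a}^{-1}n_v\,e\,n_{v'}^{-1}\tau_{\omega_{a'}}$ for fixed words $\omega_a,\omega_{a'}$ with products $a,a'$;
\item elements $\tau_\omega^{-1}\tau_{\omega'}$, where $\omega'$ is a reordering of $\omega$.
\end{itemize}
By \eqref{eq:reorder}, there is therefore a finite set $S$ centralizing $c$ such that each $Z_t$ is generated by the $g[\omega]$ with $g\in S\cap G_{I\sm t}$. We may assume that $S$ contains the $\kappa_{p,p'}$, and that each element of $S$ involves at most one spare block.

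For $m$ spare and $p\in P$, the relation $r_mp=r_mp^2$ gives $\eta\in H_m$ with $\eta c^p\eta^{-1}=c^{p^2}$. We add the elements $y_{m,p}=\tau_p^{-2}\eta\,\tau_p$ to $S$.

\emph{Step 2: induction.} Let $D_1\le D$ be generated by the twists by $(1,1)$ and by the $\theta_t(g[\omega])$ with $g\in S\cap G_{I\sm t}$ and $|\omega|\le|P|$. We show by induction on $|\omega|$, for all $t$ and $g$ at once, that $\theta_t(g[\omega])\in D_1$.

Let $|\omega|>|P|$, so that some letter is repeated. By \eqref{eq:reorder}, reordering $\omega$ conjugates $g[\omega]$ by elements $\kappa_{p,p'}[\omega_2]$ with $\omega_2$ shorter than $\omega$. So we may assume that $\omega=\omega'pp$.

Choose a spare $m\neq t$ not involved in $g$, and put $g'=g[\omega']\in G_{I\sm\{t,m\}}$. The automorphism $\theta_m(g')$ lies in $D_1$ by induction. It fixes $H_0$, $H_t$ and $a_t$ pointwise, preserves $G_{I\sm t}$, and conjugates $H_m$ by $g'$. Hence
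\[
\theta_m(g')\,\theta_t(y_{m,p})\,\theta_m(g')^{-1}
=\theta_t\bigl(\tau_p^{-2}g'\eta g'^{-1}\tau_p\bigr)
=\theta_t\bigl(g[\omega'pp]\;y_{m,p}\;g[\omega'p]^{-1}\bigr).
\]
The left side, $\theta_t(y_{m,p})$ and $\theta_t(g[\omega'p])$ all lie in $D_1$. So $\theta_t(g[\omega])\in D_1$, and $D=D_1$.
\end{proof}

\subsection{Moving the triples}\label{sec:sheet}

For $G=G_K$, the \emph{$h$-th sheet} is the set of standard bases with $k$ at $\gamma_h$ and all the helpers at $\eps$. In this subsection we fix one sheet and put $J=L$. For $G=G_K'$, the sheet is the set of all standard bases, and $J=\emptyset$. Only the satellites outside $J$ will move. We put $\Lambda(x)=D^J(x)$. For $G'_K$, position $b_\sigma$ will include the requirement that the helpers are at $\infty$.

Let $\Phi_\sigma$ be the set of orbits $\Lambda(y)y$, where $y$ is a basis of the sheet in position $b_\sigma$. For $\emptyset\ne\sigma'\subseteq\sigma$, let $F$ consist of $J$ and the triples of $\sigma'\cup(V\sm\sigma)$. This set covers, and it still covers after one member of a triple is removed.

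By Lemma \ref{lem:frame}, moving the triples of $\sigma\sm\sigma'$ to $\beta$ preserves $\Lambda$ and defines a bijection $\Phi_\sigma\to\Phi_{\sigma'}$. These bijections are compatible with composition, by the same lemma. So they define a covering space $\widehat K\to K$, possibly disconnected, with fibre $\Phi_\sigma$ over the barycentre of $\sigma$. The group $\cA$ acts on $\widehat K$, and $\Lambda$ is constant on each component. Following an edge of $K$ corresponds to lifting it to $\widehat K$.

\begin{prop}\label{prop:sheet}
There is an $\cA$-equivariant map $x\mapsto[x]\in\Phi_{\sigma(x)}$ on the sheet, equal to $\Lambda(x)x$ for $x$ in position $b_\sigma$, with the following properties.
\begin{enumerate}
\item We have $\Lambda(x)\le\Lambda([x])$.
\item If two bases $x,x'$ of the sheet differ by a move of $s\notin J$, then $[x]$ and $[x']$ lie in the same component of $\widehat K$.
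\end{enumerate}
In particular, suppose that $K$ is simply connected and that $x$ and $\varphi x$ are joined in the sheet by such moves, where $\varphi\in\cA$. Then $\varphi\in\Lambda([x])$.
\end{prop}
\begin{proof}
Let $F(x)$ consist of $J$ and of the members of triples that are at $\alpha$ or $\beta$ together with another member of their triple. This set covers. Choose $x^+\in\cX(x,F(x))$ in position $b_{\sigma(x)}$, and put $[x]=\Lambda(x^+)x^+$. By Lemma \ref{lem:frame}, this does not depend on the choice.

We first prove (2) when the move changes the position of $s$. Then $I\sm s$ covers, by Lemma \ref{lem:cover}(4). Define $F$ in the same way as $F(x)$, but disregarding $s$. Then $F\subseteq F(x)\cap F(x')$, and $F$ covers. Let $\sigma'$ be the set of vertices with two members of $F$ at $\alpha$. The images of $[x]$ and $[x']$ in $\Phi_{\sigma'}$ are both represented by bases in $\cX(x,F)$ in position $b_{\sigma'}$. By Lemma \ref{lem:frame} they are equal.

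Next we prove (1). Let $t\notin J$. If $F=F(x)\sm t$ covers, then
\[
D_t(x)\le D^F(x)=D^F(x^+)\le\Lambda([x]).
\]
Otherwise $t$ is one of exactly two members of a triple at a site $d\in\{\alpha,\beta\}$. Move the third member $s$ to $d$, obtaining $x'$. The case just treated applies to $s$ at $x$, and to $t$ at $x'$. Moreover $\Lambda([x'])=\Lambda([x])$ by the previous paragraph. So $D_t(x)\le\Lambda([x])$ by Lemma \ref{lem:compare}(4).

If a move does not change the position of $s$, then $x'=\varphi x$ with $\varphi\in\Lambda([x])$. Hence $[x']=[x]$, which completes the proof of (2).

If $K$ is simply connected, each component of $\widehat K$ meets each fibre once. So in the last statement $\varphi$ preserves the orbit $[x]$. As $\cA$ acts freely on bases, $\varphi\in\Lambda([x])$.
\end{proof}

\subsection{Releasing the helpers}

For the rest of this section $G=G_K$. Call a standard basis \emph{open} if at least two members of the triple of $v_0$ are at $\eps$. As in Lemma \ref{lem:register}, the conditions at $\alpha$ and $\beta$ then force every triple to have at least two members at home. Let $\cO$ be the set of bases joined to $x_0$ by moves through open bases. It is invariant under $D$.

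\begin{prop}\label{prop:open}
For all $x\in\cO$ we have $D(x)\le D$. Two bases in $\cO$ with the same positions differ by an element of $D$.
\end{prop}
\begin{proof}
Let $q^*$ be the tuple of positions with all the triples at home and all of $L$ at $\gamma_0$. Let $x$ be open, and choose $t\in L$ over $\gamma$. Let $F_t(x)$ consist of $t$ and the members of triples that are at home. This set covers. Choose $x^t\in\cX(x,F_t(x))$ in which all the satellites other than $t$ have their positions in $q^*$. Then move $t$ to $\gamma_0$, obtaining $x^*$.

By Lemma \ref{lem:frame}(1), $D(x^t)=D(x^*)$. By Lemma \ref{lem:frame}(2), the orbit $\langle x\rangle=D(x^*)x^*$ does not depend on the moves chosen.

It does not depend on $t$ either. Suppose that $t'\in L\sm t$ is also over $\gamma$. First move everything except $t,t'$ to its position in $q^*$, obtaining $y$. The set $I\sm\{t,t'\}$ covers at $y$, even after removing any one satellite. Both versions of $x^*$ can be chosen in $\cX(y,I\sm\{t,t'\})$, so Lemma \ref{lem:frame} applies. Similarly, the triples together with $k$ and $\ell_0$ cover at $x_0$ after removing any one satellite, and so $D(x_0^*)=D$.

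Suppose that open bases $x,x'$ differ by a move that changes the position of $s$. Then $I\sm s$ covers, so we can choose $t\ne s$. The set $F=F_t(x)\cap F_t(x')$ covers, and $x^t,x'^t\in\cX(x,F)$ have the same positions. Hence $\langle x\rangle=\langle x'\rangle$.

Next we show that $D_s(x)\le D(x^*)$ for every $s$. If $F=F_t(x)\sm s$ covers for some choice of $t$, then $D_s(x)\le D^F(x^t)\le D(x^*)$. Otherwise $s$ is one of exactly two members of a triple at home, or it is the only member of $L$ over $\gamma$. Let $s'$ be the third member of the triple, or another member of $L$, and move $s'$ to the position of $s$. The first case applies to $s'$ before this move and to $s$ after it. We conclude by Lemma \ref{lem:compare}(4).

Thus $\langle x\rangle$ is also unchanged by the moves that preserve positions. So it is constant on $\cO$, and $D(x)\le D$ for $x\in\cO$. If $x$ and $\varphi x$ lie in $\cO$, then $\varphi$ preserves the $D$-orbit $\langle x\rangle$, and therefore $\varphi\in D$.
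\end{proof}

\subsection{The simply connected case}

Assume now that $K$ is simply connected. For each $h$, choose $y_h\in\cO$ in the $h$-th sheet with all the triples at home. Let $\cS_h$ be the set of bases reached from $Dy_h$ by moving members of triples within that sheet. It is invariant under $D$.

By Lemma \ref{lem:frame}(1), moving the triple of $v_0$ from $\eps$ to $\beta$ does not change $\Lambda(y_h)$. So $\Lambda([y_h])=\Lambda(y_h)$, and this group lies in $D$ by Proposition \ref{prop:open}. Proposition \ref{prop:sheet} now gives the following.
\begin{itemize}
\item[(i)] For $y\in\cS_h$ and $s$ in a triple, $D_s(y)\le D$. Two bases in $\cS_h$ with the same positions differ by an element of $D$.
\end{itemize}
An open basis of the $h$-th sheet can be taken to the positions of $y_h$ by moving members of triples home, through open bases of the sheet. By (i) and Proposition \ref{prop:open}, the result lies in $\cS_h$, or in $\cO$, exactly when it lies in $Dy_h$. Hence:
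\begin{itemize}
\item[(ii)] An open basis of the $h$-th sheet lies in $\cS_h$ if and only if it lies in $\cO$.
\end{itemize}

\begin{lem}\label{lem:transport}
For $y\in\cS_h$ and $t\in L$, we have $D_t(y)\le D$.
\end{lem}
\begin{proof}
If $y$ is open, this follows from (ii) and Proposition \ref{prop:open}. Suppose that it is not. Let $d\in\{\gamma,\eps\}$ be the site of $t$. Then $I\sm t$ does not cover $d$. Put $E=S_d(I\sm t)$. If $d=\gamma$, this set is empty. If $d=\eps$, it consists of three helpers and at most one member of the triple of $v_0$.

Since $S_d(E)=E$, Lemma \ref{lem:cover}(2) shows that $G_E(y)$ and $G_{I\sm t}(y)$ carry $c(q_t)$ to the same positions. Write an element of $G_{I\sm t}(y)$ centralizing $c(q_t)$ as a product, as in that lemma. Between the factors, insert elements of $G_E(y)$ that bring the successive conjugates back to $c(q_t)$. We see that the centralizer is generated by elements $g\in G_{E'}(y)$, where $E'$ consists of $E$ and at most one more satellite $s\neq t$ over $d$.

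Fix such a $g$. The set $E'$ contains at most one member of each triple, and none at $\alpha$ or $\beta$. From each triple choose a pair outside $E'$. If the triple has two members at $\alpha$, or two at $\beta$, choose such a pair.

A pair does as much to cover a site as a whole triple. So we can move these pairs as we moved triples, leaving the other satellites where they are. First move to $\beta$ all the pairs that are not at $\alpha$, and then all but one of those at $\alpha$. Follow a path in $K$ to $v_1$. Finally move the pair of $v_0$ to $\eps$. This leads to an open basis $y'\in\cS_h$, and no satellite in $E'\cup\{t\}$ has moved.

By Lemma \ref{lem:compare}(3) and (i), the twists of $t$ by $(g,n)$ at $y$ and at $y'$ lie in the same left coset of $D$. The second one lies in $D$, since $y'$ is open.
\end{proof}

\begin{prop}\label{prop:A=D}
If $K$ is simply connected and $G=G_K$, then $\cA=D$.
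\end{prop}
\begin{proof}
We show that the $D$-invariant set $\mathcal Y=\cO\cup\bigcup_h\cS_h$ is closed under moves between standard bases. For $y\in\mathcal Y$ we have $D(y)\le D$, by Proposition \ref{prop:open}, (i) and Lemma \ref{lem:transport}. This takes care of the moves that preserve positions.

Let a move from $y\in\mathcal Y$ to $y'$ change the position of $s$. Then $I\sm s$ covers, and there are two ways in which it can cover $\eps$.

If it has two members of the triple of $v_0$ at $\eps$, then $y$ and $y'$ are open. By (ii), $y\in\cO$, and so $y'\in\cO$.

Otherwise all the helpers are at $\eps$, and $s$ is not one of them. Since $I\sm s$ covers $\gamma$, the satellite $k$ is at some $\gamma_h$ and $s\ne k$. By (ii), $y\in\cS_h$, and so $y'\in\cS_h$.

By Proposition \ref{prop:moves}, $\mathcal Y$ contains every standard basis. For $\varphi\in\cA$, the basis $\varphi x_0$ is open, so it lies in $\cO$ by (ii). Proposition \ref{prop:open} gives $\varphi\in D$.
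\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
From a presentation of $Q$, compute $K$ and the labelled graph of $G=G_K$. Statement (2) follows from Propositions \ref{prop:reduction} and \ref{prop:rho}. If $Q$ is trivial, then $\cA$ is finitely generated by Propositions \ref{prop:D-fg} and \ref{prop:A=D}. Since $\cT(T_0)$ is finitely generated, so is $\Out(G)$, by Proposition \ref{prop:reduction}. This proves (1).

If $Q\ne1$, then $\bigoplus_\Z Q$ is not finitely generated. So $\Out(G)$ is finitely generated if and only if $Q=1$, and this is undecidable by the Adian--Rabin theorem \cite[Theorem IV.4.1]{LS77}. Since $G$ is finitely generated, $\Aut(G)$ is finitely generated if and only if $\Out(G)$ is.
\end{proof}

\section{The quotient by Dehn twists}\label{sec:twists}

In this section $G=G_K'$. We show that the kernel of $\rho$ is $\Tw(G)$.

\begin{lem}\label{lem:kill}
Every Dehn twist of a splitting of $G$ over $\Z$ lies in the kernel of $\rho$.
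\end{lem}
\begin{proof}
Let $\varphi$ be the twist by $g$ in a one-edge splitting. This splitting is obtained from a GBS tree $\widehat T$ by collapsing all the edges outside the orbit of some edge $e$.

The tree $\widehat T$ also collapses to a reduced GBS tree. There, by Proposition \ref{prop:reduction}, the minimal subtrees of the conjugates of the blocks are pairwise disjoint, and each has its block as stabilizer. So the same holds in $\widehat T$. Collapsing these subtrees gives a tree $T\in\fD$.

Suppose first that $e$ lies in the minimal subtree of a conjugate of a block, which we may take to be a block $H$. The GBS tree of $H$ maps equivariantly onto this subtree, so $G_e$ contains the stabilizer $C$ of one of its edges. A generator of $C$ is conjugate to a power of a vertex generator whose exponent is not divisible by $z$. Hence $C$ fixes no bridge in $T_0$, and its centralizer lies in $H$. In particular $g\in H$.

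Let $T'$ be obtained from $\widehat T$ by collapsing the edges of the above subtrees, except those in the orbit of $e$. Then $g$ fixes an endpoint of $e$ in $T'$. So $\varphi$ preserves $T'$ and its collapse $T$, and $\rho(\varphi)=1$.

Now suppose that $e$ survives in $T$. It separates $T/G$; let $B$ be the set of satellites that it separates from the core. The tree $\varphi T$ is reached from $T$ by dragging one end of $e$ along a segment fixed by $G_e$, within the side containing $g$. Passing to minimal subtrees and erasing redundant vertices, we get a path in $\fD$. It suffices to show that its image under $f$ is null-homotopic.

If the moving end is the one away from the core, no group $C_t$ changes, and $f$ is constant. Otherwise the groups $C_t$ with $t\notin B$ do not change, and at each moment the $C_t$ with $t\in B$ are all equal. So $W=W_\alpha\sm B$ is constant along the path, and $W_\alpha$ is always $W$ or $W\cup B$. If $\maj(W)$ contains a vertex $v$, then every simplex on the image path contains $v$. If $\maj(W)$ is empty, then $W_\alpha=W\cup B$ throughout, and $f$ is constant. In both cases the image loop is null-homotopic.
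\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:reduction} and \ref{prop:rho}, $\Outr(G)$ has index two and $\rho$ is onto. By Lemma \ref{lem:kill}, $\Tw(G)\le\ker\rho$. The group $\Tw(G)$ contains $\cT(T_0)$ and the image of $D$.

Let $\varphi\in\cA$ satisfy $\rho(\varphi)=1$. By Propositions \ref{prop:moves} and \ref{prop:sheet}, the points $[x_0]=Dx_0$ and $[\varphi x_0]=\varphi Dx_0$ are joined by a path in $\widehat K$. We may take it to be the lift of an edge loop $\lambda$. Following $\lambda$ takes $x_0$ to a basis $\psi x_0$ with $\psi D=\varphi D$.

By Proposition \ref{prop:rho}, $[\lambda]=\rho(\psi)=\rho(\varphi)=1$. So the lift of $\lambda$ is closed, and $\varphi\in D$.

By Proposition \ref{prop:reduction}, $\ker\rho$ is therefore generated by $\cT(T_0)$ and the image of $D$. Hence it equals $\Tw(G)$, and it is finitely generated by Proposition \ref{prop:D-fg}.
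\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The group $\Tw(G_K')$ has finite index in $\Out(G_K')$ exactly when $Q$ is finite. This is undecidable by the Adian--Rabin theorem. For the second statement, take $Q$ with unsolvable word problem, and fix automorphisms lifting its generators. A word in these automorphisms represents an element of $\Tw(G_K')$ exactly when it is trivial in $Q$.
\end{proof}

\end{document}
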